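\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\rr}{{\bf r}(\Sigma)}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title{Estimation of trace functionals of Gaussian covariance operators:\\ an elementary proof of the error bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $n$ independent centered Gaussian vectors in a separable Hilbert space, with unknown covariance operator $\Sigma$ of effective rank $\rr.$ Koltchinskii proved that a linear combination of $m$ plug-in estimators recovers $\tr f(\Sigma)$ with an error of order at most
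\[
\frac{\|\Sigma f'(\Sigma)\|_2}{\sqrt n}+\frac{\rr}{n}+\rr\Bigl(\frac{\rr}{n}\Bigr)^{(m+1)/2},
\]
provided that $f(0)=0,$ the derivatives $f''$ and $f^{(m+1)}$ are bounded, $\|\Sigma\|\lesssim1$ and $\rr\lesssim n.$ His argument depends on the theorem of Potapov, Skripka and Sukochev on higher order spectral shift functions. We give a short proof of this result, including its $L_p$ and Orlicz norm forms, that needs no such input. The bias is controlled by smoothing $f$ at the scale $\sqrt{\rr/n}$ and applying Wick's formula to the full Taylor series of the smoothed functional. The main estimate then reduces to the fact that a connected graph with $k$ edges has at most $k+1$ vertices. The proof also removes a logarithmic term from the $L_p$-bound.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Suppose that $X_1,\dots,X_n$ are independent centered Gaussian vectors in a real separable Hilbert space ${\mathbb H},$ sharing an unknown covariance operator $\Sigma\neq0$ with eigenvalues $\lambda_1\geq\lambda_2\geq\dots$ Given a smooth function $f$ on $\R_+=[0,\infty)$ that vanishes at the origin, one would like to estimate the \emph{trace functional}
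\[
\tau_f(\Sigma):=\tr f(\Sigma)=\sum_{i\geq1}f(\lambda_i).
\]
The dimension of ${\mathbb H}$ may be infinite, and its place in the error bounds is taken by the effective rank $\rr:=\tr(\Sigma)/\|\Sigma\|.$

Substituting the sample covariance $\hat\Sigma_n:=n^{-1}\sum_{a=1}^nX_a\otimes X_a$ for $\Sigma$ produces a bias that can be of order $\rr^2/n,$ far above the random fluctuations when $\rr$ is large. A classical remedy is to combine plug-in estimators with several sample sizes so that the first powers of $1/n$ in the bias cancel. This form of the jackknife was analyzed by Jiao and Han \cite{JH} in the binomial model, and by Koltchinskii \cite{K25} for functionals of $\Sigma$ that are smooth with respect to the operator norm. For more recent work on bias reduction in related problems, see \cite{CK,LS}. Trace functionals were treated by Koltchinskii in \cite{K24}, and the subject of the present paper is the main theorem of that work, restated as Theorem \ref{thm:main} below.

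The proof in \cite{K24} is the only one we know of. Its hard part is the bound on the bias. There, $\tau_f(\Sigma+H),$ with $H=\hat\Sigma_n-\Sigma,$ is expanded to order $m,$ and the remainder is bounded by a multiple of $\|f^{(m+1)}\|_{L_\infty}\tr|H|^{m+1}.$ This inequality is the theorem by which Potapov, Skripka and Sukochev \cite{PSS} settled Koplienko's conjecture, using the theory of multiple operator integrals. The expectation of $\tr|H|^{m+1}$ is then estimated by means of the noncommutative Khintchine inequality and the bounds on $\|H\|$ of Koltchinskii and Lounici \cite{KL}. A lemma from \cite{K25} describes how the Taylor polynomial depends on $n,$ and two approximation arguments remove the additional hypotheses on $f$ required in \cite{PSS}.

We use none of these results. The inequality of \cite{PSS} holds for every perturbation $H,$ whereas the bias involves only an average over $H,$ and this average has a useful feature: in an eigenbasis of $\Sigma,$ \emph{all mixed moments of the entries of $H$ are nonnegative}. It is hard to exploit this in a Taylor remainder, which involves the random eigenvectors of $\Sigma+sH.$ We therefore do not truncate the Taylor series at all. For an entire function $g,$ the $k$-th term of the series for $\tau_g(\Sigma+H)$ is obtained from $\tr H^k$ by giving each monomial a nonrandom coefficient of modulus at most $\|g^{(k)}\|_{L_\infty}/k!.$ A single application of Wick's formula bounds the expectation of this term and identifies the powers of $1/n$ that it contains. The bounds sum to a geometric series when $g$ is a smoothing of $f$ at the scale $\sqrt{\rr/n},$ and at this scale the difference $f-g$ is small enough to need no bias reduction.

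The separate ingredients have a long history. Counting free indices in Wick's formula is the usual moment method for Wishart matrices; see, e.g., \cite{Red}. Gaussian diagram expansions with divided differences as weights occur in the study of the spectral action \cite{NS,HNR}. Functions with bounded spectrum are a standard tool in perturbation theory, following Peller (see \cite{Pel}). Splitting $f$ into a smooth part and a small part is the $K$-functional method of approximation theory, which was applied to the bias of the jackknife in \cite{JH}. Our contribution is to combine them so that no bound on a higher order Taylor remainder is needed. For the random part of the error we follow the Gaussian concentration argument of \cite{K24}, in a shortened form.

Section \ref{sec:main} defines the estimator and states the theorem. Sections \ref{sec:conc} and \ref{sec:bias} bound its fluctuations and its bias in finite dimensions, and Section \ref{sec:proofs} completes the proof. The only probabilistic results that we quote are the Maurey--Pisier inequality \eqref{MP} and Wick's formula \eqref{Wick}.

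We close this section with notation. We write $A\lesssim B$ if $A\leq CB$ for a numerical constant $C,$ and $A\lesssim_mB$ if $C$ may depend on $m.$ Constants in a conclusion may also depend on those implicit in the hypotheses. For operators and matrices, $\|\cdot\|$ is the operator norm, $\|\cdot\|_2$ is the Hilbert--Schmidt norm, and $\langle A,B\rangle:=\tr(A^*B).$ For functions, $\|h\|_{L_\infty}:=\sup_{x\geq0}|h(x)|,$ while the supremum over the whole line is written $\|h\|_{L_\infty(\R)}.$ Thus $\|f''\|_{L_\infty}$ is the Lipschitz constant of $f'$ on $\R_+.$ As in \cite{K24}, the $\psi_{1/2}$-norm of a random variable is $\|\xi\|_{\psi_{1/2}}:=\sup_{p\geq1}p^{-2}\|\xi\|_{L_p}.$

\section{Main results}
\label{sec:main}

Fix $m\geq2$ and integers $n/c\leq n_1<\dots<n_m\leq n.$ The numbers $C_j:=\prod_{i\neq j}n_j/(n_j-n_i)$ are the Lagrange weights for extrapolation from the points $1/n_1,\dots,1/n_m$ to $0,$ so that
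\begin{equation}
\label{weights}
\sum_{j=1}^mC_j=1,\qquad \sum_{j=1}^mC_jn_j^{-l}=0\quad(1\leq l\leq m-1).
\end{equation}
Following \cite{K24}, we assume throughout that $c\lesssim_m1$ and $\sum_j|C_j|\lesssim_m1,$ as is the case for geometrically spaced sample sizes. The estimator is
\[
\hat T_{f,m}:=\sum_{j=1}^mC_j\,\tau_f(\hat\Sigma_{n_j}).
\]

\begin{theorem}[{Koltchinskii \cite[Theorem 2.1]{K24}}]
\label{thm:main}
Let $m\geq2$ and let $f\in C^{m+1}(\R_+)$ satisfy $f(0)=0,$ $\|f''\|_{L_\infty}\lesssim1$ and $\|f^{(m+1)}\|_{L_\infty}\lesssim1.$ Whenever $\|\Sigma\|\lesssim1$ and $\rr\lesssim n,$
\[
\|\hat T_{f,m}-\tau_f(\Sigma)\|_{\psi_{1/2}}\lesssim_m
\frac{\|\Sigma f'(\Sigma)\|_2}{\sqrt n}+\frac{\rr}{n}+\rr\Bigl(\frac{\rr}{n}\Bigr)^{(m+1)/2}.
\]
\end{theorem}

Let $\check T_{f,m}$ be the average of $\hat T_{f,m}$ over all permutations of the sample. The same proof gives the linear approximation on which the asymptotic efficiency of this symmetrized estimator rests (the first bound of \cite[Theorem 2.4]{K24}).

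\begin{corollary}
\label{cor:jack}
Theorem \ref{thm:main} remains true for $\check T_{f,m},$ and under the same hypotheses
\[
\bigl\|\check T_{f,m}-\tau_f(\Sigma)-\langle f'(\Sigma),\hat\Sigma_n-\Sigma\rangle\bigr\|_{\psi_{1/2}}\lesssim_m
\frac{\rr}{n}+\rr\Bigl(\frac{\rr}{n}\Bigr)^{(m+1)/2}.
\]
\end{corollary}

\begin{remark}
Both statements will be deduced from Theorem \ref{thm:Lp}, which bounds the $L_p$-error with explicit dependence on $p,$ $\|\Sigma\|$ and $f.$ It contains the detailed version of the main theorem, \cite[Theorem 6.1]{K24}, and replaces the quantity $\sqrt{\rr/n}\vee\sqrt{(\log n)/n}$ appearing there by $\sqrt{\rr/n}.$ The Gaussian couplings, uniform bounds and minimax lower bounds of \cite{K24} are separate results that we do not revisit.
\end{remark}

\section{Concentration bounds}
\label{sec:conc}

In this section and the next one we assume that
\begin{equation}
\label{normal}
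{\mathbb H}=\R^d,\qquad \Sigma={\rm diag}(\lambda_1,\dots,\lambda_d),\qquad \|\Sigma\|=1,\qquad r:=\rr=\tr\Sigma\geq1.
\end{equation}
The condition $f(0)=0$ is not needed in this setting. With $Z$ a $d\times n$ matrix of independent standard normal entries, we may write
\[
\hat\Sigma_n=n^{-1}\Sigma^{1/2}ZZ^*\Sigma^{1/2},\qquad H:=\hat\Sigma_n-\Sigma,\qquad
H_{ij}=\frac{\sqrt{\lambda_i\lambda_j}}{n}\sum_{a=1}^n(Z_{ia}Z_{ja}-\delta_{ij}).
\]
In particular, $\E H_{ij}^2=(1+\delta_{ij})\lambda_i\lambda_j/n,$ so $\E\|H\|_2^2\leq2r^2/n.$ For $f\in C^2(\R)$ with $\|f''\|_{L_\infty}<\infty,$ put
\[
L_n:=\langle f'(\Sigma),H\rangle,\qquad R_n:=\tau_f(\hat\Sigma_n)-\tau_f(\Sigma)-L_n.
\]

On symmetric matrices, $\tau_f$ has gradient $\nabla\tau_f(A)=f'(A).$ For polynomials this is cyclicity of the trace, and the general case follows by $C^1$ approximation on compact intervals. Moreover, for positive semidefinite $A$ and $B,$
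\begin{equation}
\label{Lip}
\|f'(A)-f'(B)\|_2\leq\|f''\|_{L_\infty}\|A-B\|_2.
\end{equation}
Indeed, if $Au=\alpha u$ and $Bv=\beta v,$ then $\langle u,(f'(A)-f'(B))v\rangle=(f'(\alpha)-f'(\beta))\langle u,v\rangle$ and $\langle u,(A-B)v\rangle=(\alpha-\beta)\langle u,v\rangle;$ now sum the squares over two orthonormal eigenbases. Integrating along the segment from $\Sigma$ to $\hat\Sigma_n$ gives $|R_n|\leq\frac12\|f''\|_{L_\infty}\|H\|_2^2.$ As $\E L_n=0,$ we obtain the crude bias bound
\begin{equation}
\label{crude}
|\E\tau_f(\hat\Sigma_n)-\tau_f(\Sigma)|\leq\|f''\|_{L_\infty}\frac{r^2}{n}.
\end{equation}

We use Gaussian concentration in the form due to Maurey and Pisier \cite[Theorem 2.2]{Pis}: if $W$ is a standard normal vector in a Euclidean space and $F$ is a locally Lipschitz function with $\E|F(W)|<\infty,$ then
\begin{equation}
\label{MP}
\|F(W)-\E F(W)\|_{L_p}\lesssim\sqrt p\,\bigl\|\,\|\nabla F(W)\|_2\bigr\|_{L_p},\qquad p\geq1.
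\end{equation}
For a fixed matrix $A$ and a standard normal matrix $W$ with $s$ columns, the function $\|AW\|_2$ is $\|A\|$-Lipschitz in $W$ and has second moment $s\|A\|_2^2,$ so
\begin{equation}
\label{norm}
\bigl\|\,\|AW\|_2\bigr\|_{L_p}\lesssim\sqrt s\,\|A\|_2+\sqrt p\,\|A\|.
\end{equation}

\begin{proposition}
\label{prop:conc}
Assume \eqref{normal} and $r\lesssim n.$ For $p\geq1$ and $t:=\sqrt{p/n}+p/n,$
\[
\|L_n\|_{L_p}\lesssim\|\Sigma f'(\Sigma)\|_2\sqrt{\frac pn}+\|\Sigma f'(\Sigma)\|\frac pn,
\qquad
\|R_n-\E R_n\|_{L_p}\lesssim\|f''\|_{L_\infty}\,t\Bigl(\frac r{\sqrt n}+t\Bigr).
\]
\end{proposition}

\begin{proof}
The gradient of $L_n$ with respect to $Z$ is $2n^{-1}\Sigma f'(\Sigma)Z,$ so the first bound follows from \eqref{MP} and \eqref{norm}.

Let $S:=n^{-1/2}\|\Sigma^{1/2}Z\|.$ By comparison of volumes, the unit sphere of $\R^n$ has a $1/2$-net $N$ with at most $5^n$ points, and then $S\leq2n^{-1/2}\max_{v\in N}\|\Sigma^{1/2}Zv\|_2.$ Each $Zv$ is a standard normal vector. Taking $q=2p+n,$ bounding the maximum of the $q$-th powers by their sum and using \eqref{norm}, we get
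\[
\|S\|_{L_{2p}}\leq\|S\|_{L_q}\lesssim n^{-1/2}\,5^{n/q}(\sqrt r+\sqrt q)\lesssim1+\sqrt{p/n}.
\]
For a function $\Phi$ of a symmetric matrix, the gradient of $Z\mapsto\Phi(\hat\Sigma_n)$ is $2n^{-1}\Sigma^{1/2}\nabla\Phi(\hat\Sigma_n)\Sigma^{1/2}Z,$ whose Hilbert--Schmidt norm is at most $2n^{-1/2}S\|\nabla\Phi(\hat\Sigma_n)\|_2.$ Hence, by \eqref{MP} and the Cauchy--Schwarz inequality,
\[
\|\Phi(\hat\Sigma_n)-\E\Phi(\hat\Sigma_n)\|_{L_p}\lesssim t\,\bigl\|\,\|\nabla\Phi(\hat\Sigma_n)\|_2\bigr\|_{L_{2p}}.
\]
We apply this twice. First take $\Phi(A)=\|A-\Sigma\|_2,$ a Lipschitz function whose gradient at $\hat\Sigma_n$ has norm $1$ almost surely. With $2p$ in place of $p,$ this gives $\|\,\|H\|_2\|_{L_{2p}}\lesssim r/\sqrt n+t.$ Then take $\Phi(A)=\tau_f(A)-\langle f'(\Sigma),A\rangle.$ Here $\Phi(\hat\Sigma_n)-R_n$ is constant and $\|\nabla\Phi(\hat\Sigma_n)\|_2\leq\|f''\|_{L_\infty}\|H\|_2$ by \eqref{Lip}, which yields the second bound.
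\end{proof}

\section{Bounding the bias of the aggregated estimator}
\label{sec:bias}

This section is devoted to the following bound, in which the size of $r$ is unrestricted.

\begin{theorem}
\label{thm:bias}
Assume \eqref{normal} and put $\eps:=\sqrt{r/n_1}\vee(r/n_1).$ For every $f\in C^{m+1}(\R_+)$ with bounded $f^{(m+1)},$
\[
|\E\hat T_{f,m}-\tau_f(\Sigma)|\lesssim_m\|f^{(m+1)}\|_{L_\infty}\,r\,\eps^{m+1}.
\]
\end{theorem}

We recall two classical formulas. The first is Wick's formula for centered products \cite[Theorem 3.12]{Jan}. Let $\Pi_k$ be the set of partitions of $\{1,\dots,2k\}$ into pairs, none of which has the form $\{2s-1,2s\}.$ For centered jointly Gaussian variables $\zeta_1,\dots,\zeta_{2k},$
\begin{equation}
\label{Wick}
\E\prod_{s=1}^k\bigl(\zeta_{2s-1}\zeta_{2s}-\E\zeta_{2s-1}\zeta_{2s}\bigr)=\sum_{\pi\in\Pi_k}\ \prod_{\{e,e'\}\in\pi}\E\zeta_e\zeta_{e'}.
\end{equation}
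(It follows from the uncentered formula by inclusion--exclusion.) Note that $\Pi_1$ is empty and $|\Pi_k|\leq(2k-1)!!\leq2^kk!.$

The second is the integral formula for divided differences, which can serve as their definition:
\[
g^{[k]}(x_0,\dots,x_k):=\int g^{(k)}(\theta_0x_0+\dots+\theta_kx_k)\,d\theta_1\cdots d\theta_k.
\]
The integral is over the simplex $\{\theta_s\geq0,\ \theta_0+\dots+\theta_k=1\},$ which has volume $1/k!.$ Hence $|g^{[k]}|\leq\|g^{(k)}\|_{L_\infty}/k!$ at nonnegative arguments. For $g(x)=x^q,$ the multinomial theorem and Dirichlet's integral give $g^{[k]}(x_0,\dots,x_k)=\sum_{q_0+\dots+q_k=q-k}x_0^{q_0}\cdots x_k^{q_k}.$

\begin{proposition}
\label{prop:series}
Assume \eqref{normal}. Let $\sigma>0$ and let $g\in C^\infty(\R)$ satisfy $\|g^{(k)}\|_{L_\infty(\R)}=O(\sigma^k)$ as $k\to\infty.$ There are numbers $\beta_{k,l},$ independent of $n,$ such that for all $n>2\sigma$
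\[
\E\tau_g(\hat\Sigma_n)-\tau_g(\Sigma)=\sum_{k\geq2}\ \sum_{k/2\leq l\leq k-1}\beta_{k,l}\Bigl(\frac rn\Bigr)^l,
\qquad\text{and}\qquad
\sum_l|\beta_{k,l}|\leq2^k\,r\,\|g^{(k)}\|_{L_\infty}.
\]
\end{proposition}

\begin{proof}
We first show that
\begin{equation}
\label{Taylor}
\E\tau_g(\Sigma+H)-\tau_g(\Sigma)=\sum_{k\geq1}\ \sum_{i_1,\dots,i_k=1}^dg^{[k]}(\lambda_{i_1},\dots,\lambda_{i_k},\lambda_{i_1})\ \E H_{i_1i_2}H_{i_2i_3}\cdots H_{i_ki_1}.
\end{equation}
For $g(x)=x^q,$ expand $(\Sigma+H)^q$ into the words $\Sigma^{q_0}H\Sigma^{q_1}\cdots H\Sigma^{q_k}$ with $q_0+\dots+q_k=q-k$ and write their traces in coordinates; this gives \eqref{Taylor}. In general, Taylor's theorem shows that $g(x)=\sum_qc_qx^q$ on $\R,$ with $|c_q|\leq A\sigma^q/q!$ for some $A.$ Expand every term of $\sum_qc_q\tr(\Sigma+H)^q$ as above. With $\bar H:=(|H_{ij}|),$ the absolute values of all the resulting monomials add up to
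\[
\sum_q|c_q|\tr(\Sigma+\bar H)^q\leq Ad\,e^{\sigma(1+\|H\|_2)}\leq Ad\,e^{\sigma(1+r+\|Z\|_2^2/n)},
\]
where we used $\|H\|_2\leq\tr\Sigma+\tr\hat\Sigma_n.$ The right side is integrable because $\sigma/n<1/2.$ So Fubini's theorem allows us to take expectations termwise and to sum over $q$ first, which proves \eqref{Taylor}.

Now fix $k$ and set $i_{k+1}:=i_1.$ Then
\[
\E H_{i_1i_2}\cdots H_{i_ki_1}=\frac{\lambda_{i_1}\cdots\lambda_{i_k}}{n^k}\sum_{a_1,\dots,a_k=1}^n\E\prod_{s=1}^k\bigl(Z_{i_sa_s}Z_{i_{s+1}a_s}-\delta_{i_si_{s+1}}\bigr),
\]
and we apply \eqref{Wick} with $\zeta_{2s-1}=Z_{i_sa_s}$ and $\zeta_{2s}=Z_{i_{s+1}a_s}.$ Regard the $2k$ symbols $i_1,a_1,i_2,a_2,\dots,i_k,a_k$ as the consecutive vertices of a cycle, whose edges are $\zeta_1,\dots,\zeta_{2k}.$ Given $\pi\in\Pi_k,$ glue each edge to its partner, $i$-end to $i$-end and $a$-end to $a$-end. The result is a connected multigraph with $k$ edges. Let it have $u=u(\pi)$ vertices of type $i$ and $v=v(\pi)$ vertices of type $a.$ Then
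\begin{equation}
\label{count}
u+v\leq k+1,\qquad 1\leq v\leq k/2.
\end{equation}
The first inequality holds by connectedness. The second holds because the two edges at $a_s$ are not partners, so that each $a_s$ is merged with at least one other $a_{s'}.$

Since $\E Z_{ia}Z_{jb}=\delta_{ij}\delta_{ab},$ the term of $\pi$ in \eqref{Wick} equals $1$ if merged symbols take equal values, and $0$ otherwise. Summation over $a_1,\dots,a_k$ thus gives a factor $n^v,$ and the $k$-th term of \eqref{Taylor} equals
\[
\sum_{\pi\in\Pi_k}\frac{w_\pi}{n^{k-v(\pi)}},\qquad
w_\pi:=\sum_{(i_1,\dots,i_k)\sim\pi}g^{[k]}(\lambda_{i_1},\dots,\lambda_{i_k},\lambda_{i_1})\,\lambda_{i_1}\cdots\lambda_{i_k}.
\]
Here $\sim\pi$ means that merged $i$-symbols take equal values; in particular, $w_\pi$ does not depend on $n.$ Bound $|g^{[k]}|$ by $\|g^{(k)}\|_{L_\infty}/k!.$ The remaining sum factors over the $u$ vertices of type $i,$ and a vertex made of $b\geq1$ symbols contributes $\sum_i\lambda_i^b\leq r.$ By \eqref{count}, the exponent $l:=k-v$ satisfies $k/2\leq l\leq k-1$ and $u\leq l+1.$ As $r\geq1,$ it follows that
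\[
|w_\pi|\leq\frac{\|g^{(k)}\|_{L_\infty}}{k!}\,r^{l+1}.
\]
It remains to put $\beta_{k,l}:=r^{-l}\sum_{\pi:\,v(\pi)=k-l}w_\pi$ and to recall that $|\Pi_k|\leq2^kk!.$
\end{proof}

The passage to functions of finite smoothness uses a standard approximation lemma of Jackson--Bernstein type.

\begin{lemma}
\label{lem:smooth}
Let $f\in C^{m+1}(\R)$ and $M:=\|f^{(m+1)}\|_{L_\infty(\R)}<\infty.$ For every $\delta>0$ there is $g\in C^\infty(\R)$ such that
\[
\|f''-g''\|_{L_\infty(\R)}\lesssim_mM\delta^{m-1},\qquad
\|g^{(k)}\|_{L_\infty(\R)}\lesssim M\delta^{m+1-k}\quad(k\geq m+1),
\]
the last constant being independent of $k.$
\end{lemma}

\begin{proof}
Fix a real even $\chi\in C^\infty(\R)$ that is supported in $[-1/2,1/2]$ and equals $1$ near $0,$ and let $K(y):=(2\pi)^{-1}\int\chi(\omega)e^{i\omega y}d\omega.$ This is a real Schwartz function with $\int K=1$ and $\int y^jK(y)dy=0$ for $j\geq1.$ Two integrations by parts give
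\[
(1+y^2)|K^{(j)}(y)|\leq\int\bigl|(1-\partial_\omega^2)(\omega^j\chi(\omega))\bigr|\,d\omega\lesssim(1+j^2)2^{-j},
\]
so $\int|K^{(j)}|\lesssim1$ uniformly in $j\geq0.$ Since $f$ and its derivatives up to order $m+1$ grow at most polynomially, we can define $g(x):=\int f(x-\delta y)K(y)dy.$ Then
\[
g^{(m+1+j)}(x)=\delta^{-j}\int f^{(m+1)}(x-\delta y)K^{(j)}(y)\,dy,
\]
which gives the second bound. For the first, expand $f''(x-\delta y)$ around $x$ to order $m-2$ in $g''(x)=\int f''(x-\delta y)K(y)dy.$ The Taylor polynomial integrates to $f''(x),$ and the remainder is at most $M|\delta y|^{m-1}$ in absolute value.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bias}]
Continue $f$ to the negative half-line by its Taylor polynomial of degree $m+1$ at $0.$ This does not change $M:=\sup|f^{(m+1)}|.$ Let $g$ be given by Lemma \ref{lem:smooth} with $\delta:=4\eps.$ By \eqref{weights}, the bias is the value at $h=f$ of the linear functional
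\[
B(h):=\sum_{j=1}^mC_j\bigl(\E\tau_h(\hat\Sigma_{n_j})-\tau_h(\Sigma)\bigr).
\]
The definition of $\eps$ ensures that $(r/n_j)^l\leq\eps^k$ whenever $k/2\leq l\leq k.$ In particular $r/n_j\leq\eps^2,$ so \eqref{crude} gives
\[
|B(f-g)|\lesssim_m\|f''-g''\|_{L_\infty}\,r\eps^2\lesssim_mMr\eps^{m+1}.
\]
Proposition \ref{prop:series} applies to $g$ and to every $n_j,$ since $\sigma:=1/\delta\leq\sqrt{n_1}/4<n_j/2.$ The terms with $k\leq m$ contain only the powers $n_j^{-l}$ with $1\leq l\leq m-1,$ so they cancel by \eqref{weights}. Therefore
\[
|B(g)|\lesssim_mr\sum_{k\geq m+1}(2\eps)^k\|g^{(k)}\|_{L_\infty}\lesssim Mr\delta^{m+1}\sum_{k\geq m+1}2^{-k}\lesssim_mMr\eps^{m+1}.
\]
Adding the two bounds proves the theorem.
\end{proof}

\section{Proofs of the main results}
\label{sec:proofs}

We return to an arbitrary covariance operator in ${\mathbb H}$ and prove a more precise statement. Let
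\[
L:=\sum_{j=1}^mC_j\langle f'(\Sigma),\hat\Sigma_{n_j}-\Sigma\rangle,\qquad \Delta:=\hat T_{f,m}-\tau_f(\Sigma)-L.
\]

\begin{theorem}
\label{thm:Lp}
Let $m\geq2,$ and let $f\in C^{m+1}(\R_+)$ have $f(0)=0$ and bounded derivatives $f'',f^{(m+1)}.$ If $\rr\lesssim n,$ then for $p\geq1$ and $t:=\sqrt{p/n}+p/n,$
\begin{align*}
\|L\|_{L_p}&\lesssim_m\|\Sigma f'(\Sigma)\|_2\sqrt{\frac pn}+\|\Sigma f'(\Sigma)\|\frac pn,\\
\|\Delta\|_{L_p}&\lesssim_m\|f''\|_{L_\infty}\|\Sigma\|^2\,t\Bigl(\frac{\rr}{\sqrt n}+t\Bigr)
+\|f^{(m+1)}\|_{L_\infty}\|\Sigma\|^{m+1}\,\rr\Bigl(\frac{\rr}{n}\Bigr)^{(m+1)/2}.
\end{align*}
\end{theorem}

\begin{proof}
Both sides of each inequality are unchanged if $X_a$ is replaced by $\|\Sigma\|^{-1/2}X_a$ and $f(x)$ by $f(\|\Sigma\|x).$ So let $\|\Sigma\|=1,$ and extend $f$ to $\R$ as in the previous proof. If $\Sigma$ has finite rank, the observations lie in its range, and we may assume \eqref{normal}. Then
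\[
L=\sum_{j=1}^mC_jL_{n_j},\qquad \Delta=\sum_{j=1}^mC_j(R_{n_j}-\E R_{n_j})+\bigl(\E\hat T_{f,m}-\tau_f(\Sigma)\bigr).
\]
Since $n/c\leq n_j\leq n$ and $\eps\lesssim_m\sqrt{r/n},$ both bounds follow from Proposition \ref{prop:conc} and Theorem \ref{thm:bias}.

In general, let $\phi_i$ be orthonormal eigenvectors for the positive eigenvalues $\lambda_i,$ and project the observations onto the span of $\phi_1,\dots,\phi_d.$ This preserves $\|\Sigma\|$ and does not increase the right sides of the two bounds. As $d\to\infty,$ the values of $L$ and $\Delta$ for the projected sample converge almost surely to those for the original one. Indeed, the series
\[
\tau_f(\Sigma)=\sum_if(\lambda_i),\qquad
\langle f'(\Sigma),\hat\Sigma_{n_j}-\Sigma\rangle=\sum_if'(\lambda_i)\bigl(\langle\hat\Sigma_{n_j}\phi_i,\phi_i\rangle-\lambda_i\bigr)
\]
converge absolutely, and the projection replaces them by partial sums. Also, $\hat\Sigma_{n_j}$ has the same nonzero eigenvalues as the Gram matrix $G:=(n_j^{-1}\langle X_a,X_b\rangle)_{a,b\leq n_j}.$ Since $f(0)=0,$ we have $\tau_f(\hat\Sigma_{n_j})=\tr f(G),$ a continuous function of the observations. Fatou's lemma finishes the proof.
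\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:jack}]
We have $t\leq2p/\sqrt n,$ $\rr\geq1$ and $\|\Sigma f'(\Sigma)\|\leq\|\Sigma f'(\Sigma)\|_2.$ Under the hypotheses of Theorem \ref{thm:main}, Theorem \ref{thm:Lp} therefore gives
\[
\|L\|_{L_p}\lesssim_mp\,\frac{\|\Sigma f'(\Sigma)\|_2}{\sqrt n},\qquad
\|\Delta\|_{L_p}\lesssim_mp^2\,\frac{\rr}n+\rr\Bigl(\frac{\rr}{n}\Bigr)^{(m+1)/2}.
\]
Dividing by $p^2$ and taking the supremum over $p\geq1$ proves Theorem \ref{thm:main}. By the triangle inequality, averaging over the permutations of an i.i.d.\ sample does not increase $L_p$-norms. This averaging turns $\hat T_{f,m}$ into $\check T_{f,m}$ and, because $\sum_jC_j=1,$ turns $L$ into $\langle f'(\Sigma),\hat\Sigma_n-\Sigma\rangle.$ The corollary follows.
\end{proof}

\end{document}
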